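\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]

\newcommand{\C}{\mathbb C}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\M}{\mathsf M}
\newcommand{\PP}{\mathsf P}
\newcommand{\p}{\mathsf p}

\title{Simple singularities of Nijenhuis operators with a unity and of $F$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A point of a Nijenhuis operator with a unity is called simple if the coefficients of the characteristic polynomial define a finite map there. We classify simple points in every dimension $n$, in the smooth, real analytic and holomorphic categories. They correspond to those transitive actions of the braid group $B_n$ on finite sets which satisfy one explicit numerical identity. The proof rests on a numerical characterisation of polynomial rings among normal graded domains.

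We then determine which of these operators come from $F$-manifolds. This classifies simple $F$-manifolds in all dimensions. The classification by Coxeter groups, due to Givental and Hertling, covers the case where the tangent algebra is a Frobenius algebra.
\end{abstract}

\section{Introduction}

For a long time after their introduction in \cite{nij}, Nijenhuis operators were studied mostly at points where their algebraic type is locally constant. The programme of Bolsinov, Konyaev and Matveev \cite{bkm1} made the remaining, singular, points a central subject. Problem 73 of their list \cite{problems} asks for a classification of singular points when the coefficients of the characteristic polynomial are independent almost everywhere.

Antonov and Konyaev \cite{ak} considered {\it Nijenhuis operators with a unity}, that is, pairs $(L,e)$ of a Nijenhuis operator and a vector field such that
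\begin{equation}\label{unity}
\mathcal L_eL=\Id .
\end{equation}
They proved a splitting theorem, described such pairs in dimension two, treated one class in dimension three, and identified the pairs with cyclic $e$ with regular $F$-manifolds.

Write $\det(t\Id-L)=t^n+\sigma_1t^{n-1}+\dots+\sigma_n$ and $\Phi=(\sigma_1,\dots,\sigma_n)$. We call a point $\p$ {\it simple} if $\Phi$ is finite at $\p$, that is, if the functions $\sigma_k-\sigma_k(\p)$ generate an ideal of finite codimension in the ring of germs. Nothing is assumed about the Jordan form of $L(\p)$. The name comes from the theory of $F$-manifolds, where $\Phi$ is the Lyashko--Looijenga map and its finiteness means that only finitely many types of germs occur near $\p$ \cite[Section 14]{h1}.

Our results on Nijenhuis operators are the following.
\begin{itemize}
\item Simple points of Nijenhuis operators with a unity are classified by finite transitive $B_n$-sets which satisfy the identity \eqref{balanced} below. Both sides of it are computed from the permutations alone.
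\item Every simple point has a weighted homogeneous polynomial normal form, also in the smooth category. The weights are read off from the $B_n$-set.
\item A normal graded domain is a polynomial ring exactly when its canonical degree equals the sum of the dimensions of the fixed loci of all roots of unity. This is the main step.
\item In the holomorphic category the classification extends to Nijenhuis operators without a unity.
\end{itemize}

The second part of the paper concerns $F$-manifolds. A simple point comes from an $F$-manifold if and only if a standard generator of $B_n$ acts without fixed points. To our knowledge, simple $F$-manifolds of arbitrary dimension had been classified only under additional assumptions, which lead to finite Coxeter groups \cite{giv,h1}.

The answer is combinatorial in the way that dessins d'enfants describe Belyi functions. It is not a short list: we shall see that every plane tree gives an example in every dimension $n\geq3$. Points which are not simple are not treated here.

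\section{Simple germs and braid group actions}

An operator field $L$ is Nijenhuis if $\mathcal L_{L\xi}L=L\,\mathcal L_\xi L$ for all vector fields $\xi$. We use two standard facts from \cite{bkm1}. A simple eigenvalue $u$ satisfies $L^*du=u\,du$. The Jacobi matrix $J$ of $\Phi$ satisfies $JL=SJ$, where $S$ has first column $-(\sigma_1,\dots,\sigma_n)^T$, ones just above the diagonal and zeros elsewhere.

By the splitting theorem \cite[Theorem 2.1]{ak}, a germ of $(L,e)$ is a product of germs with one eigenvalue, or with one pair of conjugate eigenvalues, at $\p$. The product is simple if and only if its factors are. In the case of a conjugate pair, $L$ is holomorphic for the complex structure $f(L)$, where $f=\pm i$ on the two half-planes \cite[Section 3.3]{bkm1}. So is $e$, since $\mathcal L_ef(L)=f'(L)=0$. This case therefore belongs to the holomorphic category. Subtracting a constant from $L$, we may assume that $L(\p)$ is nilpotent. From now on a {\it simple germ} is a germ of $(L,e)$ at a simple point where $L$ is nilpotent, and $n\geq2$.

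Let $\PP=\C^n$ be the space of monic polynomials of degree $n$, and let $\PP^\circ$ be the complement of the discriminant. The roots $u_1,\dots,u_n$ are local coordinates on $\PP^\circ$. The tensors
\begin{equation}\label{standard}
L=\sum_i u_i\,\partial_{u_i}\otimes du_i,\qquad e=\sum_i\partial_{u_i}
\end{equation}
form a Nijenhuis operator with a unity on $\PP^\circ$ and on each of its coverings. The fundamental group of $\PP^\circ$, based at $(t-1)\cdots(t-n)$, is the braid group $B_n$ with its standard generators $b_1,\dots,b_{n-1}$.

By a {\it $B_n$-set} we mean a non-empty finite set $X$ with a transitive action of $B_n$. It defines a connected covering of $\PP^\circ$, which is algebraic by the Riemann existence theorem. Let $\M_X\to\PP$ be the normalisation of $\PP$ in this covering. The variety $\M_X$ is usually singular, and the difficulty is to decide when it is not. We attach the following numbers to $X$.
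\begin{itemize}
\item $c$ is the number of cycles of $b_1$ on $X$, fixed points included.
\item $h$ is the order of the full twist $(b_1\cdots b_{n-1})^n$ as a permutation of $X$.
\item For $k\geq1$ write $h/k=l/v$ in lowest terms. A {\it pattern of length $j\geq0$} is a sequence of integers $\nu=(n_0;n_1,\dots,n_j)$ with
$$n_0\geq0,\qquad n_1,\dots,n_j\geq1,\qquad n_0+v(n_1+\dots+n_j)=n.$$
Divide the strands into $1+vj$ consecutive bundles: one of size $n_0$, followed by the sizes $n_1,\dots,n_j$ repeated $v$ times. Let $B_\nu\subset B_n$ be the subgroup of braids within the bundles. Let $\beta_\nu\in B_n$ be obtained from
$$(b_1^2b_2\cdots b_{vj})^{lj}\in B_{1+vj}$$
by replacing each strand with the corresponding bundle of parallel strands; for $j=0$ put $\beta_\nu=1$. Then $a(k)$ is the largest length of a pattern $\nu$ such that $\beta_\nu x\in B_\nu x$ for some $x\in X$.
\end{itemize}
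The braid $\beta_\nu$ rotates the other bundles about the first one through the angle $2\pi h/k$. Clearly $a(k)=0$ for $k>nh$. We call $X$ {\it balanced} if
\begin{equation}\label{balanced}
\sum_{k\geq1}\varphi(k)\,a(k)=nh\left(\frac{(n-1)\,c}{|X|}-\frac{n-3}{2}\right),
\end{equation}
where $\varphi$ is Euler's function. A {\it real structure} on $X$ is a map $\iota:X\to X$ with $\iota^2=\mathrm{id}$ and $\iota b_i=b_i^{-1}\iota$ for all $i$.

Our main result is the following classification.

\begin{Theorem}\label{t1}
The variety $\M_X$ is smooth if and only if $X$ is balanced. In this case the tensors \eqref{standard} extend to $\M_X$ and define a simple germ at the unique point over $0\in\PP$. This construction gives bijections between the isomorphism classes of
\begin{enumerate}
\item balanced $B_n$-sets and holomorphic simple germs of dimension $n$;
\item balanced $B_n$-sets with a real structure and smooth simple germs of dimension $n$;
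\item balanced $B_n$-sets with a real structure and real analytic simple germs of dimension $n$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{t2}
Let a simple germ correspond to $X$. There are unique positive integers $d_1\leq\dots\leq d_n$ such that $a(k)=\#\{i: k\mid d_i\}$ for all $k$, and
$$|X|=\frac{n!\,h^n}{d_1\cdots d_n}.$$
There are local coordinates $x^1,\dots,x^n$ of weights $d_1,\dots,d_n$ in which each $\sigma_k$ is a homogeneous polynomial of weight $kh$, and
$$L=J^{-1}SJ,\qquad e=-J^{-1}\bigl(n,(n-1)\sigma_1,\dots,\sigma_{n-1}\bigr)^T,\qquad Le=\sum_i\frac{d_i}{h}\,x^i\partial_{x^i}$$
have polynomial components.
\end{Theorem}

Here are some first examples.
\begin{itemize}
\item If $X$ is a point, then $c=h=1$ and $a(k)=\lfloor n/k\rfloor$. Both sides of \eqref{balanced} equal $n(n+1)/2$. The germ is the differentially non-degenerate one.
\item For $n=2$ every set $X=\mathbb Z/m$ is balanced. The germ is \eqref{two} below, and it appears in \cite[Theorem 2.4]{ak}.
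\item Let $b_1,b_2\in B_3$ act on $X=SL_2(\mathbb F_3)$ by left multiplication with $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$. Then $c=8$, $h=2$, $a(1)=3$, $a(2)=1$, and the other $a(k)$ vanish. So $X$ is balanced, with weights $1,1,2$.
\item Let $B_4$ act on the three ways of dividing four points into two pairs. The two sides of \eqref{balanced} are $8$ and $6$, so there is no corresponding germ.
\end{itemize}

The first assertion of Theorem \ref{t1} comes from a statement about graded rings. A {\it cone} is an affine variety $Y=\operatorname{Spec}R$, where $R=\bigoplus_{k\geq0}R_k$ and $R_0=\C$. It has a $\C^*$-action and a vertex $0$. Its degree is
$$\deg Y=\lim_{q\to1}(1-q)^{\dim Y}\sum_k q^k\dim R_k .$$
We extend the degree linearly to invariant divisors. Let $Y$ be irreducible and normal. A homogeneous rational function $f$ satisfies $\deg\operatorname{div}f=\wt(f)\deg Y$. Hence the {\it canonical degree}
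$$A(Y)=\wt(\omega)-\frac{\deg\operatorname{div}\omega}{\deg Y}$$
does not depend on the choice of a homogeneous rational form $\omega\neq0$ of top degree. Let $Y_k$ be the locus fixed by the $k$-th roots of unity, and put
$$N(Y)=\sum_{k\geq1}\varphi(k)\dim Y_k .$$
For an affine space, both $A$ and $N$ equal the sum of the weights of the coordinates.

\begin{Theorem}\label{t3}
Every irreducible normal cone $Y=\operatorname{Spec}R$ of positive dimension satisfies $A(Y)\leq N(Y)$. Equality holds if and only if $R$ is a polynomial ring.
\end{Theorem}

For the cone over a Fano manifold, polarised by a root of the anticanonical bundle, this is the Kobayashi--Ochiai characterisation of projective space \cite{ko}. For the quotient by a reflection group, the equality follows from the formulas of Shephard--Todd and Springer \cite{st,springer}. Li and Zhou \cite{lz} proved a related bound for isolated Fano cone singularities by means of orbifold rational curves. Theorem \ref{t3} assumes nothing about the singularities beyond normality. This is why the single identity \eqref{balanced} suffices, with no further conditions along the strata of the discriminant.

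The unity can be dropped in the holomorphic category. Let $B_n'$ be the fundamental group of $\PP^\circ\setminus\{\sigma_n=0\}$. Its elements are braids with an additional fixed strand at the origin. For a finite transitive $B_n'$-set define $c$, $h$ and $a(k)$ as before, now including the additional strand in the full twist and in the first bundle. Let $c_0$ be the number of cycles of a small loop around $\sigma_n=0$.

\begin{Theorem}\label{t4}
Isomorphism classes of holomorphic germs of Nijenhuis operators of dimension $n$, with $L(\p)$ nilpotent and $\Phi$ finite, correspond bijectively to isomorphism classes of finite transitive $B_n'$-sets $X$ such that
$$\sum_{k\geq1}\varphi(k)\,a(k)=nh\left(\frac{(n-1)\,c+c_0}{|X|}-\frac{n-1}{2}\right).$$
\end{Theorem}

\section{Applications to $F$-manifolds}

As in \cite{ak}, we include the Euler field in the structure. Thus an {\it $F$-manifold} \cite{hm} carries a commutative associative multiplication $\circ$ on the tangent bundle, with unity $e$, and a vector field $E$, such that
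$$\mathcal L_{\xi\circ\eta}(\circ)=\xi\circ\mathcal L_\eta(\circ)+\eta\circ\mathcal L_\xi(\circ),\qquad \mathcal L_E(\circ)=\circ .$$
The operator $L=E\circ$ is Nijenhuis \cite{al}, and $e$ is a unity for it \cite{ak}. A germ of an $F$-manifold is {\it simple} if $(L,e)$ is a simple germ.

The classical examples are the bases of versal deformations of the singularities $A$, $D$, $E$ \cite{loo} and, more generally, the orbit spaces of finite Coxeter groups. Building on Givental's work \cite{giv}, Hertling proved that there are no other holomorphic simple germs whose tangent algebra is a Frobenius algebra \cite[Theorem 18.3]{h1}. Germs of dimension three, simple or not, are partly classified in \cite[Section 20]{h1} and \cite{bh}. For $n=3$ the variety $\M_X$ is the product of a line and a surface branched over a cusp. Smooth covers of this kind were related to Belyi functions by Kulikov \cite{kul}.

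\begin{Theorem}\label{t5}
The simple germ corresponding to $X$ comes from an $F$-manifold if and only if $b_1$ has no fixed point on $X$. The multiplication is then unique, and it is polynomial in the coordinates of Theorem \ref{t2}.

Consequently, holomorphic simple germs of $n$-dimensional $F$-manifolds are classified by the balanced $B_n$-sets on which $b_1$ has no fixed point. Smooth and real analytic ones are classified by such sets with a real structure.
\end{Theorem}

Any finite polynomial map $\C^n\to\PP$ which is unramified over $\PP^\circ$ identifies $\C^n$ with some $\M_X$, and then $X$ is balanced. We mention two sources of such maps.
\begin{itemize}
\item The Lyashko--Looijenga maps of well-generated complex reflection groups, constructed by Bessis \cite{bessis}, are of this kind. Here $X$ is the set of reduced reflection factorisations of a Coxeter element, and the formula for $|X|$ in Theorem \ref{t2} is the familiar one. Bessis and Ripoll \cite{rip} regard these maps as virtual reflection groups. In that language, Theorem \ref{t1} is a Chevalley--Shephard--Todd theorem for covers branched along the discriminant.
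\item Let $Q$ be a polynomial of degree $D\geq2$ whose critical values lie in $\{0,1\}$. Every plane tree with $D$ edges defines such a polynomial. Take as roots the $n$ functions
$$z,\qquad z+x^D,\qquad z+x^DQ(y_i/x),\quad i=1,\dots,n-2 .$$
Their only common zero is the origin, and their Jacobian vanishes only where two of them coincide. Maps of this form are familiar from complex dynamics \cite{koch}. The roots are single-valued, so $b_1$ has no fixed point and we obtain a simple $F$-manifold.
\end{itemize}

\section{Proof of Theorems \ref{t1} and \ref{t2}}

In this section we use Theorem \ref{t3}, whose proof in Section \ref{s:cone} is independent of it.

\begin{Lemma}\label{homog}
For a simple germ there are coordinates in which $E=Le$ equals $\sum q_ix^i\partial_{x^i}$ with positive rational $q_i$. In these coordinates every tensor $T$ with $\mathcal L_ET=\mathrm{const}\cdot T$ is polynomial. This applies to $L$ and $e$.
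\end{Lemma}

\begin{proof}
The Nijenhuis condition and \eqref{unity} give $\mathcal L_EL=L$ and $[E,e]=-e$. Hence $E(\sigma_k)=k\sigma_k$. So $\Phi$ vanishes on the trajectory of $E$ through $\p$, and finiteness forces $E(\p)=0$.

Pass to complex formal power series and take the Jordan decomposition $E=E_s+E_{nil}$, where $E_s=\sum q_ix^i\partial_{x^i}$. Since the $\sigma_k$ are eigenfunctions, $E_s(\sigma_k)=k\sigma_k$ and $E_{nil}(\sigma_k)=0$. The ring $\C[[x]]$ is finite over $\C[[\sigma]]$, so $E_{nil}=0$. Also by finiteness, a pure power of each $x^i$ occurs in some $\sigma_k$. Therefore $q_i\in\mathbb Q_{>0}$.

Thus $E$ has positive eigenvalues and is formally linearisable, over $\mathbb R$ if the germ is real. Such a field is linearisable by the Poincar\'e--Dulac theorem in the analytic categories, and by Sternberg's theorem \cite{stern} in the smooth one. In linearising coordinates the components of $T$ are eigenfunctions of $E$. The Taylor series of an eigenfunction is a polynomial, because all $q_i>0$. A flat eigenfunction vanishes, as one sees by following the flow towards the origin.
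\end{proof}

\begin{Lemma}\label{dictionary}
For every $B_n$-set $X$ the variety $\M_X$ is an irreducible normal cone on which $\sigma_k$ has weight $kh$. Moreover $\dim(\M_X)_k=a(k)$, and $A(\M_X)$ is the right-hand side of \eqref{balanced}.
\end{Lemma}

\begin{proof}
Let $\lambda\in\C^*$ act on $\PP$ by multiplying the roots by $\lambda^h$. An orbit of the unit circle is the $h$-th power of the full twist, which acts trivially on $X$. So the action lifts to the covering, algebraically by the Riemann existence theorem, and then to $\M_X$. The coordinate ring of $\M_X$ is a graded domain which is finite over $\C[\sigma]$. Hence it has no elements of negative weight, and only constants of weight zero. The vertex is the only point over $0$.

Let $\Delta\subset\PP$ be the discriminant, so that $\deg\Delta=n(n-1)h\deg\PP$. Over a general point of $\Delta$ there is one point for each cycle of $b_1$, and its ramification index is the length of the cycle. The divisor of $\omega=d\sigma_1\wedge\dots\wedge d\sigma_n$ on $\M_X$ therefore has degree $(|X|-c)\deg\Delta$. Since $\deg\M_X=|X|\deg\PP$, we get
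\begin{equation}\label{Aformula}
A(\M_X)=\frac{n(n+1)h}{2}-n(n-1)h\Bigl(1-\frac{c}{|X|}\Bigr),
\end{equation}
which is the right-hand side of \eqref{balanced}.

The fixed loci are found by rotating configurations of roots, as was done for reflection groups in \cite{bessis,douv}. Let $\zeta=e^{2\pi i/k}$ and $h/k=l/v$. A point fixed by $\zeta$ lies over a configuration invariant under the rotation of order $v$. Such a configuration consists of the origin with multiplicity $n_0\geq0$ and of $j$ orbits of non-zero points, with multiplicities $n_1,\dots,n_j$. The configurations with a given pattern $\nu$ form a connected set of dimension $j$. Each can be deformed within this set to one whose non-zero points form a regular $vj$-gon.

A normal variety is locally irreducible. So the points of $\M_X$ over such a configuration correspond to the orbits on $X$ of the local fundamental group of $\PP^\circ$, which is $B_\nu$. Join $1$ to $\zeta$ along the unit circle. This shows that $\zeta$ permutes these orbits by the braid which rotates the configuration through the angle $2\pi l/v$. The rotation of a regular $vj$-gon by one step about its centre is the braid $b_1^2b_2\cdots b_{vj}$, and we need $lj$ steps. So our braid is $\beta_\nu$, up to an element of $B_\nu$.

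Thus a configuration lies in the image of $(\M_X)_k$ exactly when $\beta_\nu$ preserves some $B_\nu$-orbit. The projection is finite, so $\dim(\M_X)_k=a(k)$.
\end{proof}

A cone is smooth if and only if its coordinate ring is polynomial. By Lemma \ref{dictionary} and Theorem \ref{t3}, $\M_X$ is smooth exactly when $X$ is balanced.

Suppose that this holds. Near a general point of a divisor over $\Delta$ with ramification index $m$ there are coordinates $x,y,u_3,\dots,u_n$ with $u_{1,2}=x\pm y^{m/2}$. In the $(x,y)$-plane the tensors \eqref{standard} become
\begin{equation}\label{two}
L=\begin{pmatrix}x&\frac m2\,y^{m-1}\\[2pt] \frac2m\,y&x\end{pmatrix},\qquad e=\partial_x .
\end{equation}
They are holomorphic outside a set of codimension two, hence everywhere. The characteristic map is the finite projection $\M_X\to\PP$, so the germ at the vertex is simple.

Conversely, take a simple germ. By Lemma \ref{homog} it extends to a polynomial pair on $\C^n$. The map $\Phi:\C^n\to\PP$ is weighted homogeneous and finite at the origin, so it is finite. Over $\PP^\circ$, condition \eqref{unity} gives $e(u_i)=1$. Hence the $du_i$ are non-zero eigencovectors of $L$ with distinct eigenvalues, and so they are independent. Therefore $\Phi$ is a connected covering over $\PP^\circ$, and $(L,e)$ is given there by \eqref{standard}. Let $X$ be the fibre over the base point. Since $\C^n$ is normal, $\C^n=\M_X$, and $X$ is balanced.

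An isomorphism of simple germs preserves $E$. By Lemma \ref{homog}, applied to the coordinate functions, it is polynomial, and so is its inverse. It commutes with $\Phi$ and thus induces an isomorphism of $B_n$-sets. Conversely, an isomorphism of $B_n$-sets gives an isomorphism of coverings, which extends to the normalisations and preserves \eqref{standard}. This proves Theorem \ref{t1} in the holomorphic category.

By Lemma \ref{homog}, smooth and real analytic simple germs, and the isomorphisms between them, are given by real polynomials. Complex conjugation on $\PP^\circ$ fixes the base point and sends $b_i$ to $b_i^{-1}$. So a real structure on $X$ is the same as a lift of conjugation to an involution of the covering. Equivalently, it is an antilinear involution of the coordinate ring of $\M_X$ which fixes all $\sigma_k$. Such an involution commutes with $E$, so homogeneous coordinates can be chosen to be fixed by it. In these coordinates $\Phi$, $L$ and $e$ are real. An isomorphism is real exactly when it commutes with the involutions. This completes the proof of Theorem \ref{t1}.

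The $\C^*$-action on $\M_X$ is generated by $hE$, so the coordinates of Lemma \ref{homog} have integer weights $d_i=hq_i$. The locus $(\M_X)_k$ is a coordinate subspace, whence $a(k)=\#\{i:k\mid d_i\}$. These numbers determine the $d_i$ by M\"obius inversion. By the weighted B\'ezout theorem $|X|=\deg\Phi=\prod_k(kh)/\prod_i d_i$. The formulas for $L$ and $e$ follow from $JL=SJ$ and $e(u_i)=1$. Theorem \ref{t2} is proved.

\section{Proof of Theorem \ref{t3}}\label{s:cone}

We construct polynomial curves in $Y$ of the smallest possible degree, and then show that they are the trajectories of a vector field. The first step is a form of Mori's bend-and-break method \cite{mori}; see \cite{ct,lz} for orbifold versions and \cite{jlr} for sharp degree bounds.

\subsection{Preliminaries}

Multiplying $Y$ by a line of weight $w$ adds $w$ to both $A$ and $N$, and does not affect smoothness. We multiply by two lines of weight $1$. After this, $r=\dim Y\geq3$ and the action is free outside a set of codimension two. The integer $N-r\geq0$ has not changed, and we argue by induction on it.

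Choose homogeneous generators $y_j$ of $R$, of weights $w_j>0$. Then $Y_k$ is given in $Y$ by the equations $y_j=0$ for $k\nmid w_j$. Let $d$ be the largest $k$ with $Y_k\neq\{0\}$, and put $m=\dim Y_d$.

For a point $\gamma=(\gamma_j(x))$ of $Y$ with coordinates in Laurent series, put $\ord\gamma=\min_j\ord(\gamma_j)/w_j$. Let $s\in\mathbb Q$ have denominator $k$, and suppose that $\ord\gamma\geq s$. The equations of $Y$ are homogeneous, so the coefficients of $x^{sw_j}$ in the $\gamma_j$ form a point $\lambda_s(\gamma)\in Y_k$. This point is non-zero if and only if $\ord\gamma=s$. In particular,
\begin{equation}\label{gap}
\ord\gamma\neq0\quad\Longrightarrow\quad|\ord\gamma|\geq 1/d .
\end{equation}
This holds in any characteristic.

Let $H$ be a line bundle of degree $\ell>0$ on a smooth projective curve $\Gamma$ of genus $g$. The equations of $Y$ define a bundle $Y(H)\subset\bigoplus_jH^{w_j}$ over $\Gamma$ with fibre $Y$. Its sections form a cone $\mathcal S$, possibly reducible. Recall that an equivariant map of cones is finite if only the vertex is mapped to the vertex.

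\begin{Lemma}\label{finite}
In any characteristic, evaluation at $d\ell+1$ distinct points of $\Gamma$ is a finite map on $\mathcal S$.
\end{Lemma}

\begin{proof}
Suppose that a section $\gamma$ passes through the vertex at all these points. By \eqref{gap}, $\gamma_j$ has at least $(d\ell+1)w_j/d>\deg H^{w_j}$ zeros. So $\gamma=0$.
\end{proof}

We need three known results.
\begin{enumerate}
\item[(a)] On a normal complex projective variety, a semistable sheaf restricts to a semistable bundle on a general complete intersection curve of sufficiently high degree. On a complex curve, tensor products and finite pull-backs of semistable bundles are semistable, and semistable bundles of positive degree are ample. See \cite[Theorem 7.1.1 and Chapter 3]{hl}.
\item[(b)] If $W\to\Gamma$ is smooth along a section with normal bundle $\mathcal N$, then the space of sections has dimension at least $\deg\mathcal N+(1-g)\operatorname{rk}\mathcal N$ at that section. This holds in any characteristic \cite[Section II.1]{kol}.
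\item[(c)] Consider a germ of a complex submanifold of an algebraic variety along a smooth projective curve. If the normal bundle of the curve in the germ is ample, then the germ and its Zariski closure have the same dimension \cite{bm,bost}.
\end{enumerate}

Let $Y^\circ$ be the set of smooth points with trivial stabiliser. The quotient $Z^\circ=Y^\circ/\C^*$ is a smooth open subset of the normal variety $Z=\operatorname{Proj}R$, and its complement has codimension at least two. The functions of weight $1$ form a line bundle $\mathcal O(1)$ on $Z^\circ$. The invariant vector fields form a bundle $\mathcal T$ of rank $r$, which we extend reflexively to $Z$. Vector fields of weight $-d$ are sections of $\mathcal T(-d)$.

From now on $\Gamma\subset Z^\circ$ is a general complete intersection curve of high degree, and $H=\mathcal O(1)|_\Gamma$. By (a), the Harder--Narasimhan filtration of $\mathcal T$ restricts to that of $\mathcal T|_\Gamma$. The functions $y_j$ define a section $\gamma^0$ of $Y(H)$. It lies in the smooth locus and has normal bundle $\mathcal T|_\Gamma$. A homogeneous top form $\omega$ is a rational section of $(\det\mathcal T)^{-1}(\wt\omega)$. Intersecting its divisor with $\Gamma$ gives
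\begin{equation}\label{degT}
\deg\mathcal T|_\Gamma=A\ell .
\end{equation}

We shall twice use the following {\it Frobenius reduction}. Define the finitely many varieties and maps under discussion over a finitely generated ring, and specialise to a sufficiently general geometric point of positive characteristic $p$. This preserves their dimensions, in particular those of the $Y_k$. It also preserves finiteness, smoothness along a section, genus and degrees. Then pull back by a power of the Frobenius map of the curve. The genus stays the same, while all degrees are multiplied by the same power of $p$. So $\ell$ becomes as large as we wish.

\subsection{A bound for the slopes}

The next argument follows Miyaoka and Bogomolov--McQuillan \cite{miy,bm}.

\begin{Lemma}\label{slope}
On any finite cover of $\Gamma$, a non-zero section of the pull-back of $\mathcal T(-d)$ has no zeros.
\end{Lemma}

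\begin{proof}
Let $\mathcal F\subset\mathcal T$ be the first term of the Harder--Narasimhan filtration. Let $\rho$ be its rank, and write $\deg\mathcal F|_\Gamma=\rho\mu\ell$. By (a) it suffices to prove $\mu\leq d$. Suppose that $\mu>d$.

The Lie bracket induces a linear map $\Lambda^2\mathcal F\to\mathcal T/\mathcal F$. On $\Gamma$ its source is zero or semistable of slope $2\mu\ell$, and the slopes of its target are less than $\mu\ell$. So the map vanishes, and $\mathcal F$ defines an invariant foliation on $Y$. This gives a foliation on the fibres of $Y(H)$ which is regular near $\gamma^0$.

The local leaves through the points of $\gamma^0$ form a germ of a manifold of dimension $\rho+1$. The normal bundle of $\gamma^0$ in it is $\mathcal F|_\Gamma$, which is ample. Let $W$ be the normalisation of its Zariski closure. By (c), the germ is open in $W$. Thus $W$ is finite over $Y(H)$, and $W\to\Gamma$ is smooth along a section with normal bundle $\mathcal F|_\Gamma$.

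Apply Frobenius reduction. By (b), the sections of $W$ which agree with the given one at $d\ell+1$ points form a family of dimension at least
$$\rho(\mu\ell+1-g)-\rho(d\ell+1)=\rho\bigl((\mu-d)\ell-g\bigr).$$
This is positive for large $\ell$. A section of $Y(H)$ has only finitely many lifts to $W$, so we contradict Lemma \ref{finite}.
\end{proof}

\subsection{Curves of minimal degree}

Let $V$ be the vector space of tuples of polynomials $\alpha=(\alpha_j(t))$ with $\deg\alpha_j\leq w_j/d$. Let $\mathcal A\subset V$ consist of those which map the affine line to $Y$.

\begin{Lemma}\label{arcs}
We have $A\leq N$. If $A=N$, then $\dim\mathcal A\geq r+m$.
\end{Lemma}

\begin{proof}
Apply Frobenius reduction, preserving also $\dim\mathcal A$. By (b) and \eqref{degT}, $\mathcal S$ has an irreducible component $K_0$ of dimension at least $A\ell+r(1-g)$.

Fix a point of $\Gamma$, a local parameter $x$ and a local trivialisation of $H$. Let $w$ be the least common multiple of the $w_j$, and let $s\geq0$ run through the multiples of $1/w$. Put $\mathcal S_s=\{\gamma\in\mathcal S:\ord\gamma\geq s\}$. The map $\lambda_s$ sends $\mathcal S_s$ to $Y_k$, where $k$ is the denominator of $s$. Its zero fibre is $\mathcal S_{s+1/w}$. Write $m(s)=\dim Y_k$.

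Choose inductively an irreducible component $K_{s+1/w}$ of $K_s\cap\mathcal S_{s+1/w}$. All these sets are cones, so none is empty. By the theorem on the dimension of fibres,
$$\delta_s:=m(s)-\dim K_s+\dim K_{s+1/w}\geq0 .$$
For $s>\ell$ we have $\mathcal S_s=\{0\}$. Since $\sum_{0\leq s\leq\ell}m(s)=N\ell+r$, it follows that
$$0\leq\sum_{0\leq s\leq\ell}\delta_s=N\ell+r-\dim K_0\leq(N-A)\ell+rg .$$
As $\ell$ can be arbitrarily large, $A\leq N$.

Now let $A=N$ and $\ell>2rg$. At most $rg$ of the $\delta_s$ are non-zero. So there is an integer $i$, $1\leq i\leq\ell$, with $\delta_{i-1/d}=\delta_i=0$. Put $K=K_{i-1/d}$ and $K'=K_i$. The numbers strictly between $i-1/d$ and $i$ have denominators greater than $d$, so $\lambda_s=0$ for them. Hence $K'$ is an irreducible component of $K\cap\mathcal S_i$, of codimension $m$ in $K$. Since $\delta_i=0$, the image $\lambda_i(K')$ has dimension $r$.

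For $\gamma\in K$ write
$$\gamma_j=x^{iw_j}\sum_{k\geq-w_j/d}c_{j,k}\,x^k .$$
For $\varepsilon\neq0$ define $\alpha\in V$ by $\alpha_j(t)=\sum_{k\geq0}\alpha_{j,k}t^k$ with $\alpha_{j,k}=\varepsilon^{-k}c_{j,-k}$. Let $\mathcal K$ be the closure in $K\times V\times\mathbb A^1$ of the set of these triples $(\gamma,\alpha,\varepsilon)$. It is irreducible, and its fibre $\mathcal K_0$ over $\varepsilon=0$ has pure dimension $\dim K$.

On $\mathcal K$ we have $c_{j,-k}=\varepsilon^k\alpha_{j,k}$, and the series
$$\alpha_j(1/x)+\sum_{k>0}\varepsilon^kc_{j,k}\,x^k$$
satisfy the equations of $Y$. Indeed, for $\varepsilon\neq0$ they arise from $x^{-iw_j}\gamma_j$ by substituting $\varepsilon x$ for $x$, and both conditions are closed. Therefore a point $(\gamma,\alpha)$ of $\mathcal K_0$ satisfies
$$\gamma\in K\cap\mathcal S_i,\qquad\alpha\in\mathcal A,\qquad\alpha(0)=\lambda_i(\gamma).$$
Every $\gamma\in K'$ occurs, together with a constant $\alpha$. So some component of $\mathcal K_0$ dominates $K'$, and its general fibre has dimension $\dim K-\dim K'=m$. Thus the map $\alpha\mapsto\alpha(0)$ on $\mathcal A$ has fibres of dimension at least $m$ over a set of dimension $r$.
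\end{proof}

\subsection{The case of equality}

We return to characteristic zero and assume $A=N$. For $\alpha\in\mathcal A$, the coefficients of $t^{w_j/d}$ form a point $z(\alpha)\in Y_d$. If $\alpha(0)=0$, then \eqref{gap} shows that $\alpha$ has no other coefficients. Hence the map
$$\mathcal A\to Y\times Y_d,\qquad\alpha\mapsto(\alpha(0),z(\alpha))$$
is finite. By Lemma \ref{arcs}, its image contains $Y\times C$ for an $m$-dimensional component $C$ of $Y_d$. Fix a non-zero point $z\in C$. If $d=1$, then $C=Y$, and we take $z$ to be a smooth point of $Y$. Choose an irreducible component $\mathcal B$ of $\{\alpha\in\mathcal A:z(\alpha)=z\}$ on which the finite map $\alpha\mapsto\alpha(0)$ to $Y$ is onto.

The group $\C^*$ acts on $\mathcal B$ by $\alpha(t)\mapsto\lambda\cdot\alpha(\lambda^{-d}t)$. This makes $\mathcal B\to Y$ a map of cones, and the vertex of $\mathcal B$ is the curve $\alpha^0(t)=(z_jt^{w_j/d})$. Translations of $t$ also preserve $\mathcal B$. They give a non-zero derivation $\xi$ of $\C[\mathcal B]$ of weight $-d$, and
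\begin{equation}\label{exp}
\alpha_j(t)=\sum_{k}\frac{t^k}{k!}\,\xi^k(y_j).
\end{equation}
We regard $\xi$ as a multivalued vector field on $Y$, and we shall show that it is single-valued.

\begin{Lemma}\label{slice}
Consider a cone in which the stabilisers of non-zero points have order at most $d$. If $\eta$ is a non-zero derivation of weight $-d$, then $\eta(f)=1$ for some function $f$ of weight $d$.
\end{Lemma}

\begin{proof}
Denote again by $y_j$ the generators and by $w_j$ their weights. The trajectories of $\eta$ are given by a formula like \eqref{exp}, so they are polynomial, of degrees at most $w_j/d$. Apply \eqref{gap} to a non-constant trajectory, with $x=1/t$. For some $j$ the degree is exactly $k=w_j/d$. Then $\eta^k(y_j)$ is non-zero and of weight zero, hence constant. Take for $f$ a multiple of $\eta^{k-1}(y_j)$.
\end{proof}

\begin{Lemma}\label{single}
The derivation $\xi$ preserves $R$.
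\end{Lemma}

\begin{proof}
The field generated over $\C(Y)$ by the $\xi(y_j)$ is algebraic over $\C(Y)$ and therefore stable under $\xi$. By \eqref{exp} it equals $\C(\mathcal B)$. Let $G$ be the Galois group of its normal closure, and let $\widehat Y$ be the normalisation of $Y$ in that closure.

The variety $\widehat Y$ is the normalisation of a component of a fibre power of $\mathcal B$ over $Y$. So it is a cone over $Y$, and its $\C^*$-action commutes with $G$ because $\C^*$ is connected. Only its vertex lies over $0$, so Lemma \ref{slice} applies to it. Extend $\xi$ to $\C(\widehat Y)$ and put $\xi_\tau=\tau\xi\tau^{-1}$ for $\tau\in G$. The functions $\xi_\tau(y_j)=\tau(\xi y_j)$ are regular on $\widehat Y$, and they generate $\C(\widehat Y)$ over $\C(Y)$.

We claim that $G$ acts freely outside a set of codimension two. Otherwise some $\tau\neq1$ fixes pointwise a divisor $D$, which is $\C^*$-invariant. There is $\tau'\in G$ such that $\eta=\xi_{\tau\tau'}-\xi_{\tau'}$ is non-zero on $R$. All the functions $\eta(y_j)$ vanish on $D$. So $\eta$ is a non-zero section of the pull-back of $\mathcal T(-d)$ to a finite cover of $Z^\circ$, and it vanishes on a divisor. A general curve $\Gamma$ meets the image of this divisor and is not contained in the image of the zero set of $\eta$. This contradicts Lemma \ref{slope}.

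Thus $\widehat Y\to Y$ is \'etale in codimension one. By normality all the $\xi_\tau$ are regular derivations of $\C[\widehat Y]$.

Suppose that $G$ acts non-trivially on their linear span. Then $\tau\eta\tau^{-1}=\epsilon\eta$ for some $\tau\in G$, some $\eta\neq0$ in the span and some root of unity $\epsilon\neq1$. Let $\kappa(t)$ be the trajectory of $\eta$ starting at the vertex. By Lemma \ref{slice}, $\kappa(1)\neq0$. By homogeneity $\lambda\cdot\kappa(t)=\kappa(\lambda^dt)$, while $\tau$ sends $\kappa(t)$ to $\kappa(\epsilon^{\pm1}t)$. The image of $\kappa(1)$ in $Y$ is therefore a non-zero point fixed by every $\lambda$ for which $\lambda^d$ is a power of $\epsilon$. There are more than $d$ such $\lambda$, contrary to the definition of $d$.

So $\xi$ commutes with $G$ and preserves $\C[\widehat Y]^G=R$.
\end{proof}

If $d=1$, formula \eqref{exp} for $\alpha^0$ shows that the automorphism $\exp\xi$ of $Y$ takes the vertex to $z$. Hence the vertex is smooth, and $R$ is a polynomial ring. This covers the base $N-r=0$ of the induction.

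Let $d>1$. The derivation $\xi$ is locally nilpotent, and Lemma \ref{slice} gives $f\in R_d$ with $\xi(f)=1$. Therefore $R=R'[f]$ with $R'=\ker\xi$. The cone $Y'=\operatorname{Spec}R'$ is irreducible and normal, and $A(Y')=N(Y')=N-d$. Since $N(Y')-\dim Y'=N-r-(d-1)$, the ring $R'$ is polynomial by induction, and so is $R$. The converse was noted before the statement of Theorem \ref{t3}.

\section{Proof of Theorem \ref{t4}}

Let $D$ be an irreducible component of the germ of the critical divisor of $\Phi$ which does not lie over the discriminant. Near a general point of $D$ the splitting theorem for Nijenhuis operators \cite{bkm1} gives $L=\operatorname{diag}(u_1(x^1),\dots,u_n(x^n))$. There $D$ is a level set of some $x^i$, so one eigenvalue is constant on $D$. As $D$ passes through $\p$, this constant is zero.

Hence $\Phi$ is unramified outside $\Delta\cup\{\sigma_n=0\}$, and there $L$ is given by \eqref{standard}. This divisor is weighted homogeneous, so the local fundamental group of its complement is $B_n'$. A covering has a unique normal extension. Therefore the germ is isomorphic over $\PP$ to the germ at the vertex of the normalisation $\M_X$, for a finite transitive $B_n'$-set $X$ which is unique up to isomorphism.

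Conversely, let $\M_X$ be smooth. The operator $L$ extends over $\Delta$ by \eqref{two}. At a general point over $\sigma_n=0$ we have $u_1=y^m$ for a local coordinate $y$, and $L=\operatorname{diag}(y^m,u_2,\dots,u_n)$. So $L$ is holomorphic on $\M_X$.

The proof of Lemma \ref{dictionary} applies with one change. The ramification over $\sigma_n=0$ subtracts $nh(1-c_0/|X|)$ from \eqref{Aformula}. Theorem \ref{t3} now shows that $\M_X$ is smooth exactly when the stated identity holds.

\section{Proof of Theorem \ref{t5}}

Suppose that $L=E\circ$ for an $F$-manifold structure with unity $e$. Then $E=Le$, and $\circ$ is polynomial by Lemma \ref{homog}. So it extends to $\M_X$. Associativity gives $L^ie\circ L^je=L^{i+j}e$. Over $\PP^\circ$ the field $e$ is cyclic, and this rule forces
\begin{equation}\label{mult}
\partial_{u_i}\circ\partial_{u_j}=\delta_{ij}\,\partial_{u_i}.
\end{equation}
Conversely, \eqref{mult} defines an $F$-manifold structure over $\PP^\circ$ with $E\circ=L$, and it is compatible with any real structure. If it extends to $\M_X$, the axioms hold everywhere by continuity.

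In the coordinates of \eqref{two}, formula \eqref{mult} says that $\partial_x$ is the unity of the $(x,y)$-plane and
$$\partial_y\circ\partial_y=\frac{m^2}{4}\,y^{m-2}\,\partial_x .$$
For $m\geq2$ this is the multiplication of type $I_2(m)$ from \cite{h1}, and for $m=1$ it has a pole. By Hartogs' theorem, $\circ$ extends if and only if all ramification indices over $\Delta$ are at least two. These indices are the lengths of the cycles of $b_1$, which proves the first assertion. The classification follows from Theorem \ref{t1} and the uniqueness of $\circ$.

\end{document}
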